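\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\elected}{\mbox{\small ELECTED}}
\newcommand{\nonelected}{\mbox{\small NON-ELECTED}}

\title{Tight Bounds for Randomized Leader Election}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a constant factor, the number of messages needed to elect a leader in a synchronous network in terms of the relaxation time of its random walk. If the nodes know the network size $n$ and a bound $t\le n^2/\log^{14}n$ on the relaxation time, then a unique leader can be elected with high probability using $O(t^{3/4}\sqrt{n\log n})$ messages and $O(t\log^2 n)$ rounds. No assumption on the degrees is made. As the relaxation time is at most a constant times the mixing time $\tau$, this improves the bound $O(\tau\sqrt n\log^{3/2}n)$ of Kutten, Pandurangan, Peleg, Robinson and Trehan, and the later bound $\tilde O(\sqrt{n\tau/\Phi})$ of Kowalski and Mosteiro, where $\Phi$ is the conductance. We prove a matching lower bound, including the logarithmic factor. More generally, the complexity for a small error probability $\delta\ge 1/n$ is $\Theta(t^{3/4}\sqrt{n\log(1/\delta)})$. In complete networks it is $\Theta(\sqrt{n\log(1/\delta)})$, so success with high probability is strictly more expensive than success with constant probability. These results answer both questions left open by Kutten et al.
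\end{abstract}

\section{Introduction}

\subsection{Background and motivation}
Leader election asks the processors of a network to single out exactly one of themselves. In its \emph{implicit} form, studied here, the other processors need not learn who was chosen. Most of them may therefore stay silent, and the number of messages can be far below the number $n$ of nodes.

Kutten, Pandurangan, Peleg, Robinson and Trehan~\cite{KPPRT} showed that randomization achieves this. In a complete network their algorithm uses $O(1)$ rounds and $O(\sqrt n\log^{3/2}n)$ messages. In a general network with known mixing time $\tau$ it uses $O(\tau)$ rounds and $O(\tau\sqrt n\log^{3/2}n)$ messages. Both algorithms succeed with high probability.\footnote{That is, with probability $1-1/n^{\Omega(1)}$. The notation $\tilde O$ hides factors polylogarithmic in $n$.} They also proved that $\Omega(\sqrt n)$ messages are needed for any constant success probability above $1/e$. They asked whether the bounds for general graphs can be improved, and whether high success probability costs more messages than constant success probability.

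Some dependence on connectivity is unavoidable, since in the worst case $\Omega(m)$ messages are needed on graphs with $m$ edges~\cite{universal}. Gilbert, Robinson and Sourav~\cite{GRS} gave an algorithm with $O(\tau\sqrt n\log^{7/2}n)$ messages that does not know $\tau$, and a lower bound of $\Omega(\sqrt n/\Phi^{3/4})$ in terms of the conductance $\Phi$. Kowalski and Mosteiro~\cite{KM} obtained $\tilde O(\sqrt{n\tau/\Phi})$ messages and $O(\tau\log^2n)$ rounds when $\tau$ and $\Phi$ are known. To our knowledge this is the best previous upper bound. When $\tau$ is about $1/\Phi$ it is still about $\tau\sqrt n$, which exceeds the lower bound by a factor $\Phi^{-1/4}$. For networks of diameter two see~\cite{CPR,SBM}, and for quantum communication see~\cite{DMP}.

\subsection{Main Results}
Our bounds use the relaxation time $\trel$, the inverse spectral gap of the lazy random walk. It satisfies $\trel=O(\tau)$ and $\trel\le 4/\Phi^2$.

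The main result (Theorem~\ref{thm:general}) is an algorithm for arbitrary connected graphs whose nodes know $n$ and a bound $t\ge\trel$. With high probability it elects a leader in $O(t\log^2n)$ rounds using
\[
O\big(t^{3/4}\sqrt{n\log n}+t\log^4n\big)
\]
messages. The first term dominates for $t\le n^2/\log^{14}n$. Since $\trel^{3/4}\le\sqrt{2\trel/\Phi}$, that term is never worse than the bound of~\cite{KM}, and it is smaller by a factor $\Phi^{-1/4}$ when $\trel=\Theta(1/\Phi)$. The running time is within that of~\cite{KM}, though it may exceed that of~\cite{KPPRT} by a factor $\log^2n$. On expanders the algorithm sends $O(\sqrt{n\log n})$ messages, compared with $O(\sqrt n\log^{5/2}n)$ in~\cite{KPPRT}. On hypercubes it sends $O(\sqrt n\log n)$.

For complete networks we give a faster algorithm (Theorem~\ref{thm:complete}). It uses $O(\sqrt{n\log n})$ messages in $O(\log\log n)$ rounds, or $O(\sqrt n\log^{1/2+\varepsilon}n)$ messages in $O(1)$ rounds for any fixed $\varepsilon>0$.

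Finally, we show that error probability $\delta$ requires $\Omega(t^{3/4}\sqrt{n\log(1/\delta)})$ messages, and $\Omega(\sqrt{n\log(1/\delta)})$ in complete networks (Theorem~\ref{thm:lower}). This holds regardless of running time and message size, and also for the expected number of messages. Our algorithms have the same dependence on $\delta$.

\subsection{Technical Contributions}
As in~\cite{KPPRT}, a logarithmic number of candidates compete. There, every candidate meets the best one with high probability. We let two given candidates meet only with probability about $1/\log n$, which saves a logarithmic factor. The graph of meetings then has a unique large component with high probability, and the leader is chosen in it. A related criterion, meeting a majority of the candidates directly, appears in~\cite{GRS}.

The exponent $3/4$ is known from intersections of random walks on \emph{regular} graphs~\cite{PSSS,BOP}. For irregular graphs, Ben-Hamou, Oliveira and Peres~\cite{BOP} obtain the exponent $5/6$, and show that it is optimal for estimating the number of edges from random walks. We reach $3/4$ on all graphs by combining two mechanisms. If $m\ge n\sqrt t$, we count intersections only at nodes of large degree, adapting the degree-weighted second moment computation of~\cite{BOP}. If $m\le n\sqrt t$, we explore around the ends of the walks without repeating directed edges, and let further walks hit the explored region. Probing an explored territory by random walks is the approach of~\cite{KM}, and is used for path finding in expanders in~\cite{AGJL}. Our explorations run in parallel and stop when they collide. We show that either they cover a large volume, or the collisions themselves connect the candidates.

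The lower bound uses an expander of cliques, as in~\cite{GRS}, where the polynomial factor already appears in terms of $\Phi$. The new ingredient is an exchange argument that splices two successful runs into one run with two leaders. It gives the exact dependence on $\delta$.

\subsection{Distributed Computing Model}
The model is that of~\cite{KPPRT}. The network is a connected simple graph $G=(V,E)$ with $n$ nodes and $m$ edges, and $n$ is sufficiently large. Nodes are anonymous, know $n$, have private coins, and start together. A node knows its ports but not where they lead. Communication is in synchronous rounds. Our algorithms send at most one $O(\log n)$-bit message over an edge in each direction per round (the $\mathcal{CONGEST}$ model). The lower bound permits messages of any size (the $\mathcal{LOCAL}$ model).

\subsection{Leader Election}
A run \emph{succeeds} if eventually one node remains in the state $\elected$ and all others remain in the state $\nonelected$. A node that eventually remains $\elected$ is a \emph{leader}. Throughout, $\delta\in[1/n,1/2]$ is the permitted error probability. The bounds quoted above with high probability are the case $\delta=1/n$.

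\section{Randomized Leader Election in Complete Networks}\label{sec:complete}
Both of our algorithms begin in the same way. Put $L=\lceil 50\ln(1/\delta)\rceil$. Each node draws a \emph{rank} uniformly from $\{1,\dots,n^4\}$ and becomes a \emph{candidate} with probability $L/n$. Non-candidates become $\nonelected$ at once. By Chernoff bounds, except with probability $2e^{-L/8}+n^{-2}$,
\begin{equation}\label{eq:cand}
\text{all ranks are distinct, and the number of candidates lies in }[L/2,\,2L].
\end{equation}

In a complete network each candidate next contacts random referees. Let $H$ be the graph on the candidates in which two are adjacent if they have a common referee. We will see that $H$ has a ball of small radius containing most candidates, and that any two large balls are close to each other. The leader is chosen among the centers of large balls. A parameter $D$ trades rounds against messages.

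\begin{algorithm}[ht]
\caption{Leader election in complete networks}\label{alg:complete}
Let $a=L/(10D)$ and $R=\lceil\log_D(2L)\rceil$.
\begin{enumerate}
\item Choose ranks and candidates. Each candidate also draws a uniform \emph{label} from $\{1,\dots,L\}$.
\item Each candidate contacts $k=\lceil40D\sqrt{n/L}\rceil$ independent uniform neighbors, its \emph{referees}. A referee contacted by two or more candidates tells them that it is \emph{shared}.
\item In an \emph{exchange}, candidates send a value to their shared referees, which return the union (or the maximum) of the values received. Using $R+1$ exchanges of $L$-bit vectors, each candidate learns the set of labels within distance $R+1$ of it in $H$. It is \emph{strong} if this set has size at least $a$.
\item Using $2R+3$ exchanges, each candidate learns the largest rank of a strong candidate within distance $2R+3$. A strong candidate whose own rank is this maximum becomes $\elected$. All others become $\nonelected$.
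\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:complete}
Let $2\le D\le\log n$. In a complete network, with probability at least $1-\delta$, Algorithm~\ref{alg:complete} elects a unique leader in $O(1+\log_D\log(1/\delta))$ rounds using $O(D\sqrt{n\log(1/\delta)})$ messages.
\end{theorem}
\begin{proof}
The algorithm takes $O(R)$ rounds. Assume \eqref{eq:cand}. Step~2 draws $S\le2Lk=O(D\sqrt{nL})$ samples. The probability that at least $z$ of them repeat an earlier sample is at most $\binom Sz(S/(n-1))^z$, which is below $n^{-2}$ for some $z=O(\log^3n)$. If there are fewer than $z$ repetitions, an exchange costs at most $4z$ messages. This proves the message bound.

We claim that, except with probability $2e^{-L}$,
\begin{equation}\label{eq:joined}
\text{any two disjoint sets of at least $a$ candidates each are joined by an edge of $H$.}
\end{equation}
Fix two disjoint sets of size $\lceil a\rceil$. Each draws $s=\lceil a\rceil k$ samples, where $4\sqrt{nL}\le s=o(n)$. The first set has fewer than $s/2$ distinct referees with probability at most $2^s(s/(n-1))^{s/2}\le e^{-4L}$. Otherwise the second set misses all of them with probability at most $(1-s/(4n))^s\le e^{-4L}$. A union bound over at most $3^{2L}$ pairs of sets proves the claim.

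Next, some ball of radius $R$ in $H$ contains at least $a$ candidates. Suppose not, and use ball growing as in~\cite{Awerbuch}. Start with $X=\emptyset$. Pick a remaining vertex, and let $B_i$ be its ball of radius $i$ in the remaining graph. As $D^{R+1}>2L$, there is an $i\le R$ with $|B_{i+1}|\le D|B_i|$. Add $B_i$ to $X$, delete $B_{i+1}$, and repeat until $|X|\ge a$. We always have $|X|<2a$, so fewer than $2aD=L/5$ vertices are deleted. At the end more than $a$ vertices remain, and none is adjacent to $X$. This contradicts \eqref{eq:joined}.

By \eqref{eq:joined}, the ball of radius $R+1$ with the same center misses fewer than $a$ candidates. The candidates use fewer than $L/5$ distinct labels with (unconditional) probability at most $2^L(1-4L/(5n))^n\le e^{-L/10}$. Outside this event the center sees at least $L/5-a\ge a$ labels, so a strong candidate exists.

The balls of radius $R+1$ around two strong candidates have at least $a$ vertices each. By \eqref{eq:joined} they intersect or are joined by an edge, so their centers are at distance at most $2R+3$. Hence exactly the strong candidate of largest rank is elected. The failure probabilities sum to at most $5e^{-L/10}+2n^{-2}\le\delta$.
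\end{proof}

\section{Randomized Leader Election in General Graphs}\label{sec:general}
In a general graph each candidate sends out two kinds of random walks. \emph{Scouts} mark the nodes they pass and then explore around their endpoints. \emph{Probes} search for marked nodes. The resulting encounters link the candidates, and a leader is chosen in the large component that they form.

Let $A$ be the transition matrix of the simple random walk, with $A(u,v)=1/\deg(u)$ for adjacent $u,v$. Let $P=(I+A)/2$ be that of the lazy walk. It is reversible with stationary distribution $\pi(v)=\deg(v)/(2m)$ and has eigenvalues $1=\lambda_1>\lambda_2\ge\dots\ge\lambda_n\ge0$. Put $\trel=1/(1-\lambda_2)$. We use two standard facts~\cite[Chapters 12 and 13]{LP}. First, after $s$ steps from any node, the lazy walk is within total variation distance
\begin{equation}\label{eq:mix}
e^{-s/\trel}/\min_v\pi(v)\le n^2e^{-s/\trel}
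\end{equation}
of $\pi$. Second, by Cheeger's inequality the spectral gap of $A$ is at least $\Phi^2/2$, where $\Phi$ is the least fraction of its incident edge-ends that leave a set of $\pi$-measure at most $1/2$.

The mixing time $\tau$ of~\cite{KPPRT} guarantees $|A^{\tau+1}(u,v)-\pi(v)|\le1/(2n)$ for all $u,v$. Evaluating an eigenfunction where its absolute value is largest gives $|\alpha|^{\tau+1}\le1/2$ for every eigenvalue $\alpha\neq1$ of $A$. Hence $\trel\le4(\tau+1)$, and nodes that know $\tau$ may take $t=4(\tau+1)$ below.

Given $t\ge\trel$, let $\Lambda$ be a number known to the nodes with
\begin{equation}\label{eq:Lambda}
\min\{mt,\ n+t^2n^2/m\}\le\Lambda\le2nt^{3/2}.
\end{equation}
The choice $\Lambda=2nt^{3/2}$ is always valid and needs no knowledge of $m$: use the first term of the minimum if $m\le n\sqrt t$, and the second otherwise. For a large absolute constant $C_1$, put
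\[
\ell=\lceil7t\ln n\rceil,\qquad k=\Big\lceil C_1\Big(1+\frac{\sqrt{\Lambda/L}}{\ell}\Big)\Big\rceil .
\]

Exploration uses Tarry's traversal (see~\cite{Tel}). A token leaves each node by the smallest port it has not yet left by, except that the port through which it first entered the node is used last. It never repeats a directed edge, and if it terminates then it has visited the whole graph.

\begin{algorithm}[ht]
\caption{Leader election in general networks}\label{alg:general}
A \emph{step} consists of $2L$ rounds. In stages 2--4, a node first reached by a token of candidate $c$ stores the port of arrival. These pointers form a tree $T_c$ rooted at $c$, of depth at most $5\ell$.
\begin{enumerate}
\item Choose ranks and candidates as in Section~\ref{sec:complete}. Candidates are named by their ranks.
\item \textbf{Scouting.} Each candidate starts $k$ independent lazy walks of $2\ell$ steps, its \emph{scouts}. The nodes visited in steps $\ell+1,\dots,2\ell$ become \emph{marked}.
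\item \textbf{Exploring.} Each scout runs Tarry's traversal from its endpoint for at most $\ell$ moves. It \emph{claims} and marks each unclaimed node it is at, including the first. Simultaneous claims are settled uniformly at random. A scout of $c$ that is at a node claimed by a different scout, of candidate $c'$, is \emph{blocked}: it stops, and the node records $(c,c')$. Afterwards each marked node picks as its \emph{owner} one of the candidates whose scouts marked it.
\item \textbf{Probing.} Each candidate $c$ starts $k$ new lazy walks of $2\ell$ steps, its \emph{probes}. A probe stops at the first marked node that it visits in steps $\ell+1,\dots,2\ell$. That node records $(c,c')$, where $c'$ is its owner.
\item \textbf{Building a backbone.} For each record $(c,c')$, the name $c'$ is sent up $T_c$. A node forwards each name once per tree and remembers one source of it. Then $c$ sends each name $c'$ back along these sources to a node that recorded $(c,c')$, and that node sends a signal up $T_{c'}$. The edges of these routes from $c$ to $c'$ form the \emph{backbone}.
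\item \textbf{Decision.} The candidates' ranks are flooded along the backbone. A candidate becomes $\elected$ if it has seen at least $L/6$ ranks, including its own, and its own is the largest. Otherwise it becomes $\nonelected$.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:general}
Let $G$ be any connected network whose nodes know $n$ and a bound $t\ge\trel$. With probability at least $1-\delta$, Algorithm~\ref{alg:general} elects a unique leader in $O(t\log n\log(1/\delta))$ rounds using
\[
O\big(t^{3/4}\sqrt{n\log(1/\delta)}+t\log n\,\log^3(1/\delta)\big)
\]
messages. For any known $\Lambda$ satisfying \eqref{eq:Lambda}, the first term can be replaced by $\sqrt{\Lambda\log(1/\delta)}$.
\end{theorem}

For the hypercube, $\trel=\log_2 n$ and one may take $\Lambda=O(n\log n)$. This gives the bound stated in the introduction.

The rest of this section proves the theorem. Fix ranks and candidates satisfying \eqref{eq:cand}. Let $K$ be the total number of scouts, so that $kL/2\le K\le2kL$. Note that $K=O(\sqrt{nL})$ and $L=O(\ell)$.

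\paragraph{Time and messages.}
As in~\cite{KPPRT}, walks of one candidate that cross an edge in the same step are sent as one message with a count. An exploring scout identifies itself by the rank of the node where its traversal began. Only the claimant of a node leaves it, so stage 3 has no congestion. Thus an edge carries at most one message per candidate in each direction per step. Stages 2--4 take $5\ell$ steps and at most $5K\ell$ messages.

When sending names up a tree, and when flooding, a node always forwards the smallest value it has not yet forwarded. By induction on $h+r$, after $h+r$ sending opportunities a node at distance $h$ from a source of a value $x$ has forwarded either $x$ or $r$ smaller values. There are at most $2L$ values, so the names reach the roots in $O(\ell)$ steps. Sending them back, one per step from each root, and sending the signals also take $O(\ell)$ steps. There are at most $2K$ records, so the upward pass costs $O(K\ell)$ messages.

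The backbone consists of at most $4L^2$ routes, each of length at most $10\ell$. Every backbone node is within distance $10\ell$ of a candidate, so its components have diameter $O(L\ell)$. Flooding therefore takes $O(L\ell)$ rounds and $O(L^3\ell)$ messages. In total we use $O(L\ell)$ rounds and $O(K\ell+L^3\ell)=O(\sqrt{\Lambda L}+L^3\ell)$ messages, as claimed.

\paragraph{Hitting the marked nodes.}
By \eqref{eq:mix}, the positions of all $2K$ walks after $\ell$ steps can be coupled with independent samples from $\pi$, with failure probability at most $2Kn^{-5}\le n^{-4}$. We analyze the process in which they are such samples. Call a stationary lazy walk $X=(X_1,\dots,X_\ell)$ a \emph{segment}. The second halves of the scouts' walks, and of the probes' walks if they were not stopped, are then independent segments.

For $M\subseteq V$, let $h(M)$ be the probability that a segment visits $M$. We use the matrix $Q=\sum_{i,j=1}^\ell P^{|i-j|}$. By reversibility,
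\begin{equation}\label{eq:Q}
\sum_{i,j}\Pr[X_i=u,\,X_j=v]=\pi(u)Q(u,v)=\pi(v)Q(v,u).
\end{equation}
The eigenvalue of $Q$ corresponding to $\lambda_1$ is $\ell^2$. The one corresponding to $\lambda_j$, $j\geq 2$, lies in $[0,\,2\ell/(1-\lambda_j)]$.

\begin{lemma}\label{lem:volume}
For every $M\subseteq V$ we have $h(M)\ge\frac13\min\{1,\ell\pi(M)/t\}$.
\end{lemma}
\begin{proof}
Let $Z$ count the visits of a segment to a nonempty set $M$. Then $\E Z=\ell\pi(M)$, and \eqref{eq:Q} gives $\E Z^2=\langle\one_M,Q\one_M\rangle_\pi\le\ell^2\pi(M)^2+2\ell t\pi(M)$. Hence $h(M)\ge(\E Z)^2/\E Z^2\ge\ell\pi(M)/(\ell\pi(M)+2t)$.
\end{proof}

The next lemma handles dense graphs. Put $c_1=2^{-22}$.

\begin{lemma}\label{lem:dense}
Suppose that $\Lambda\ge n+t^2n^2/m$. Let $M$ be the set of nodes visited by $K$ independent segments. Except with probability $e^{-K/128}$, we have $h(M)\ge c_1\min\{1,K\ell^2/\Lambda\}$.
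\end{lemma}
\begin{proof}
Let $W=\{v:\deg(v)\ge m/n\}$. The other nodes have total degree less than $m$, so $\pi(W)\ge1/2$. For independent segments $X,Y$ define
\[
\kappa(X,Y)=\frac1{\ell^2}\sum_{i,j=1}^\ell\frac{\one\{X_i=Y_j\in W\}}{\pi(X_i)} .
\]
For fixed $X$, the mean $\E_Y\kappa$ is the fraction of its time that $X$ spends in $W$, and symmetrically for fixed $Y$. So $\E_Y\kappa\le1$, $\E_X\kappa\le1$ and $\E\kappa\ge1/2$. By \eqref{eq:Q},
\[
\E\kappa^2=\ell^{-4}\sum_{u,v\in W}Q(u,v)Q(v,u)\le\ell^{-4}\sum_{u\in W}Q^2(u,u).
\]
Let $\alpha_j=2\lambda_j-1$ be the eigenvalues of $A$, and let $j\ge2$. If $\alpha_j\le1/2$ then $1/(1-\lambda_j)\le4$. Otherwise $1/(1-\lambda_j)\le t\le2\alpha_jt$. In both cases $(1-\lambda_j)^{-2}\le16+4t^2\alpha_j^2$, and the spectral decomposition yields
\[
Q^2(u,u)\le\ell^4\pi(u)+64\ell^2+16\ell^2t^2A^2(u,u).
\]
Moreover,
\[
\sum_{u\in W}A^2(u,u)=\sum_{u\in W}\sum_{v\sim u}\frac1{\deg(u)\deg(v)}\le\frac nm\sum_{v\in V}\sum_{u\sim v}\frac1{\deg(v)}=\frac{n^2}m .
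\]
Therefore $\E\kappa^2\le\sigma$, where $\sigma=1+64\Lambda/\ell^2$.

Now add the $K$ segments one at a time. Let $M'$ be the set visited so far, suppose that $h(M')\le1/4$, and let $X$ be the next segment. Put
\[
g(X)=\E_Y\big[\kappa(X,Y)\,\one\{Y\text{ avoids }M'\}\big]\in[0,1].
\]
Since $\E_X\kappa\le1$, we have $\E g\ge1/2-h(M')\ge1/4$, and so $\Pr[g(X)\ge1/8]\ge1/8$. By Markov's inequality, $\Pr[\E_Y\kappa^2>16\sigma]\le1/16$. Thus, with probability at least $1/16$ over $X$, Cauchy--Schwarz gives
\[
\Pr_Y[\,Y\text{ avoids }M'\text{ and meets }X\,]\ge\frac{g(X)^2}{\E_Y\kappa^2}\ge\frac1{2^{10}\sigma}.
\]
The left side is exactly the increase in $h$ caused by adding $X$. By a Chernoff bound, except with probability $e^{-K/128}$, either $h$ exceeds $1/4$ or such an increase occurs at least $K/32$ times. Hence $h(M)\ge\min\{1/4,\,K/(2^{15}\sigma)\}$. The lemma follows from $\sigma\le65\max\{1,\Lambda/\ell^2\}$.
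\end{proof}

In sparse graphs we rely on exploration. Call a partition of the candidates into two sides \emph{balanced} if each side has at least $L/6$ members. There are at most $4^L$ partitions. A record $(c,c')$ \emph{crosses} a partition if $c$ and $c'$ lie on different sides.

\begin{lemma}\label{lem:sparse}
Suppose that $\Lambda\ge mt$. Except with probability $e^{-L}$, at the end of stage 3 either every balanced partition is crossed by a record, or the set $M$ of marked nodes satisfies $h(M)\ge c_1\min\{1,K\ell^2/\Lambda\}$.
\end{lemma}
\begin{proof}
A scout that is never blocked either claims all of $V$, or makes $\ell$ moves along distinct directed edges out of nodes it has claimed. Different scouts claim disjoint sets. So if at most $K/2$ scouts are blocked, then $\pi(M)\ge\min\{1,K\ell/(4m)\}$. Lemma~\ref{lem:volume} and $\ell\ge t$ then give $h(M)\ge\frac1{12}\min\{1,K\ell^2/\Lambda\}$.

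It remains to bound the probability that more than $K/2$ scouts are blocked and a given balanced partition is not crossed. Draw an arc from each blocked scout to the scout that blocked it. This digraph has no loops and has out-degrees at most one. Deleting one arc from each cycle leaves a forest with at least $K/4$ edges. Keep $r=\lfloor K/48\rfloor$ of them. They touch at most $K/24$ scouts.

The scouts start exploring at independent samples from $\pi$, and the rules of stage 3 treat all scouts alike. Hence the law of the digraph is invariant under permutations of the scouts. We may therefore fix the digraph and assign the scouts to the two sides uniformly at random, with the prescribed numbers on each side. Each side receives at least $K/12$ scouts. Root each tree of the retained forest and reveal the sides of its vertices, parents before children. Each of the $r$ children is on the side opposite to its parent with conditional probability at least $1/12-1/24=1/24$. So no arc crosses with probability at most $(23/24)^r$. As $K\ge C_1L/2$, we have $4^L(23/24)^r\le e^{-L}$ for large $C_1$.
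\end{proof}

\paragraph{Uniqueness of the leader.}
We first show that every balanced partition is crossed, except with probability $2e^{-L}$. By \eqref{eq:Lambda}, one of Lemmas~\ref{lem:dense} and~\ref{lem:sparse} applies. So, except with probability $e^{-L}$, either this already holds after stage 3, or $h(M)\ge c_1\min\{1,K\ell^2/\Lambda\}$.

In the latter case fix $M$, the owners, and a balanced partition. For one of the two sides, a segment visits $M$ and first does so at a node owned by that side with probability at least $h(M)/2$. The other side sends at least $kL/6$ independent probes. Hence no record crosses with probability at most $\exp(-kLh(M)/12)$. By the choice of $k$, and since $C_1\ge 2$,
\[
kh(M)\ge c_1\min\{k,\ k^2L\ell^2/(2\Lambda)\}\ge c_1C_1 .
\]
For large $C_1$, the union bound over all partitions is at most $e^{-L}$.

Now group the candidates by their component in the backbone. The two candidates in any record belong to the same group, so no balanced partition has unions of groups as its sides. Consequently there cannot be two groups of size at least $L/6$. If all groups were smaller than $L/6$, some union of groups would have size in $[L/6,L/3)$. Its complement would have size at least $L/6$ by \eqref{eq:cand}, which is again impossible. So exactly one group has at least $L/6$ members, and only its member of largest rank is elected.

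The total failure probability is at most $2e^{-L/8}+2e^{-L}+n^{-2}+n^{-4}\le\delta$. This proves Theorem~\ref{thm:general}.\qed

\section{Lower Bound}\label{sec:lower}
In this section the algorithm may use unbounded time and message size. The nodes may also have distinct identifiers from $\{1,\dots,n^4\}$. We call it a \emph{$(\delta,f)$-algorithm} for a class of graphs if, for every graph in the class, every port numbering and every assignment of distinct identifiers, it fails with probability at most $\delta$ and sends at most $f$ messages with probability at least $1/2$. An algorithm with error $\delta$ that sends $f/2$ messages in expectation is of this kind.

\begin{theorem}\label{thm:lower}
Let $1/n\le\delta\le2^{-14}$.
\begin{enumerate}
\item[(a)] Every $(\delta,f)$-algorithm for the complete $n$-node network has $f=\Omega(\sqrt{n\log(1/\delta)})$.
\item[(b)] Let $n$ be a power of two and let $2\le t\le n^2/\log^2n$. Every $(\delta,f)$-algorithm for the regular $n$-node networks with $\trel\le t$ has $f=\Omega(t^{3/4}\sqrt{n\log(1/\delta)})$.
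\end{enumerate}
\end{theorem}

Comparing with Theorems~\ref{thm:complete} and~\ref{thm:general} gives the following.

\begin{corollary}
Let $1/n\le\delta\le2^{-14}$. Leader election with error $\delta$ has message complexity $\Theta(\sqrt{n\log(1/\delta)})$ in complete networks. For $n$ a power of two and $2\le t\le n^2/\log^{14}n$, it has message complexity $\Theta(t^{3/4}\sqrt{n\log(1/\delta)})$ in the class of $n$-node networks with $\trel\le t$.
\end{corollary}

The lazy walk mixes in $O(\trel\log n)$ steps, so the exponent $3/4$ is also optimal for its mixing time. For $t>n^2/\log^{14}n$ the complexity is $n^2$ up to polylogarithmic factors. Indeed, the lower bound is monotone in $t$, and the candidates can flood their ranks using $O(m\log n)$ messages.

We use one elementary estimate. Take two subsets of size at most $u\le N/4$ of an $N$-element set, and apply a uniform permutation to one of them. They are then disjoint with probability at least
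\begin{equation}\label{eq:disjoint}
\big(1-u/(N-u)\big)^u\ge e^{-2u^2/N}.
\end{equation}
Identifiers will be drawn independently and uniformly. They are distinct except with probability $n^{-2}\le\delta$, so the failure probability becomes at most $2\delta$.

\paragraph{Complete networks.}
Let $\omega_v$ consist of the coins of $v$, its identifier, and a uniform numbering of its ports. The $\omega_v$ are independent, and $\omega=(\omega_v)$ determines the run. Let $\mathcal E$ be the event that there is exactly one leader and at most $f$ messages are sent. Then $\Pr[\mathcal E]\ge1/2-2\delta\ge1/4$.

For $\omega\in\mathcal E$, let $U(\omega)$ consist of the leader and all nodes that send or receive a message. It has at most $u=2f+1$ elements, and we may assume $u\le n/4$. Let $C(\omega)\subseteq U(\omega)$ be the leader's component in the undirected graph of edges that carry a message. Take independent copies $\omega,\omega'$. Their law is invariant under renaming the nodes, so \eqref{eq:disjoint} shows that the event
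\[
\mathcal D=\{\omega,\omega'\in\mathcal E,\ U(\omega)\cap U(\omega')=\emptyset\}
\]
has probability at least $e^{-2u^2/n}/16$.

For a fixed set $C$, let $\omega^C$ agree with $\omega'$ on $C$ and with $\omega$ elsewhere. It has the same law as $\omega$. Suppose that $\mathcal D$ holds and $C(\omega')=C$. No message enters or leaves $C$ in either run. By induction on the rounds, in the run $\omega^C$ the nodes of $C$ behave as in $\omega'$ and the other nodes behave as in $\omega$. So this run has exactly two leaders, and $C$ is the component of one of them. A run with two leaders has at most two such components. Summing over $C$,
\[
e^{-2u^2/n}/16\le\Pr[\mathcal D]\le2\Pr[\text{two leaders}]\le4\delta .
\]
Thus $u^2\ge(n/2)\ln(1/(64\delta))$, which proves (a).

\paragraph{The networks for part (b).}
Let $d$ be a large absolute constant, let $q\ge8d$, and let $n=2Nq$. Divide the nodes into $N$ left and $N$ right \emph{cells}, each a clique on $q$ nodes. In each cell choose $d$ disjoint ordered pairs $(x_i,y_i)$ uniformly at random, the \emph{sockets}, and delete the corresponding edges.

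A \emph{wiring} $\mu$ consists of $d$ bijections $\mu_1,\dots,\mu_d$ from the left cells to the right cells. If $\mu_i(a)=b$, we join $x_i$ of $a$ to $x_i$ of $b$, and $y_i$ of $a$ to $y_i$ of $b$, reusing the ports of the deleted edges. We call $(i,a,b)$ a \emph{bridge} and view $\mu$ as a set of bridges. The resulting network is simple and $(q-1)$-regular. A bridge is \emph{used} if one of its two edges carries a message.

A set $S$ of cells \emph{spans} the bridges with both ends in $S$. A set of bridges is \emph{sparse} if every $S$ with $|S|\le N$ spans at most $d|S|/3$ of them, and every $S$ with $|S|\le N/50$ spans at most $d|S|/8$ of them. A wiring is \emph{expanding} if every $S$ with $|S|\le N$ spans at most $(\frac13+\frac18)d|S|$ of its bridges.

\begin{lemma}\label{lem:wiring}
Let $F$ be a subset of some wiring with $|F|\le N/100$, and let $\mu$ be a uniform wiring containing $F$. Then $\mu\setminus F$ is sparse with probability at least $0.9$.
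\end{lemma}
\begin{proof}
Fix $S$, and put $s=|S|$ and $x=s/N$. The number $Z$ of bridges of $\mu\setminus F$ spanned by $S$ is a sum of $d$ independent hypergeometric variables, and $\E Z\le d(s/2)^2/(0.99N)$. Chernoff's bound holds for such sums~\cite{Hoeffding}: if $\E Z\le yz$ with $y\le1$, then $\Pr[Z\ge z]\le(ye^{1-y})^z$.

Apply it with $z=ds/3$ for $x\le1$, and with $z=ds/8$ for $x\le1/50$. In both cases we can take $y\le\min\{0.76,\,2.1x\}$, so that $ye^{1-y}\le\min\{0.97,\,6x\}$. Each probability is thus at most $(6x\cdot0.97^{d/8-1})^s$. There are at most $(2e/x)^s$ sets of size $s$. The total failure probability is at most $2\sum_{s\ge1}(12e\cdot0.97^{d/8-1})^s$, which is below $0.1$ for large $d$.
\end{proof}

\begin{lemma}\label{lem:gap}
If the wiring is expanding, then $\trel\le C_2q^2$ for an absolute constant $C_2$.
\end{lemma}
\begin{proof}
At least $d|S|/12$ bridges leave each set $S$ of at most $N$ cells. By Cheeger's inequality, the Laplacian of the $d$-regular multigraph of cells has spectral gap at least $d/288$. Each cell is a clique minus a matching, so its Laplacian has gap at least $q-2$.

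Let $g:V\to\mathbb R$ have mean zero, let $g_a$ be its mean on cell $a$, and put $J=\sum_{uv\in E}(g(u)-g(v))^2$. Then $J'=\sum_a\sum_{v\in a}(g(v)-g_a)^2\le J/(q-2)$. For a bridge $(i,a,b)$, write $g_a-g_b$ as a sum of three differences through the two nodes $x_i$. These nodes are distinct for distinct bridges, so $\sum_{(i,a,b)\in\mu}(g_a-g_b)^2\le3(J'+J)$. Hence
\[
\sum_vg(v)^2=J'+q\sum_ag_a^2\le J'+\frac{864q}{d}(J'+J)=O(q)J .
\]
The network's Laplacian therefore has gap $\Omega(1/q)$. Dividing by $2(q-1)$ gives the gap of $P$.
\end{proof}

\begin{lemma}\label{lem:bridges}
For every fixed wiring, the first $f$ messages use at most $16d^2f/q^2$ bridges in expectation.
\end{lemma}
\begin{proof}
Fix the coins, the identifiers and the port numberings of the original cliques, so that only the sockets are random. Process the messages one at a time, in order of rounds. A message sent by $u$ through the port that originally led to $v$ \emph{tests} the pair $\{u,v\}$. We reveal whether this pair is a socket. If it is, we also reveal its index and orientation, and the socket at the other end of the bridge. This information determines the run so far.

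Given the history, the hidden sockets of a cell are uniform subject to being disjoint from its revealed sockets and avoiding its tested pairs. Without the last condition, each is uniform over at least $\binom{q-2d}2\ge q^2/4$ pairs. If the cell has made fewer than $q^2/(8d)$ tests, the last condition has probability at least $1/2$. The next test in that cell then finds a hidden socket with probability at most $8d/q^2$. Such tests find at most $8df/q^2$ bridges in expectation. At most $8df/q^2$ cells make $q^2/(8d)$ or more tests, and each is incident with $d$ bridges.
\end{proof}

\paragraph{Splicing two runs.}
Let $q$ be the largest power of two with $C_2q^2\le t$. If there is no such $q\ge8d$, then $t=O(1)$, and (b) follows from (a) because the complete network has $\trel\le2$. Otherwise $q=\Theta(\sqrt t)$ and $N=n/(2q)=\Omega(\log n)$. By Lemma~\ref{lem:gap}, the guarantees of the algorithm apply to every expanding wiring.

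Put $j=\lfloor256d^2f/q^2\rfloor$. Since $q^2\sqrt N=\Theta(t^{3/4}\sqrt n)$, it suffices to prove
\begin{equation}\label{eq:goal}
j=\Omega\big(\sqrt{N\log(1/\delta)}\big).
\end{equation}
This is clear if $j>N/200$, so assume $j\le N/200$.

Let $\omega=(\omega_a)$ list, independently for each cell $a$, its coins, identifiers, clique port numberings and sockets. Let $\mu$ be an independent uniform wiring, and write $\xi=(\omega,\mu)$. Now let $\mathcal E$ be the event that $\mu$ is sparse, there is exactly one leader, and at most $j$ bridges are used. A sparse wiring is expanding. Lemma~\ref{lem:wiring} with $F=\emptyset$, Lemma~\ref{lem:bridges} and Markov's inequality give
\[
\Pr[\mathcal E]\ge0.9\,(1/2-2\delta-1/16)\ge1/4 .
\]
For $\xi\in\mathcal E$, let $U(\xi)$ consist of the leader's cell and the ends of the used bridges. It has at most $u=2j+1\le N/4$ cells. For independent copies $\xi$ and $\xi'=(\omega',\mu')$, let $\mathcal D$ be the event that both lie in $\mathcal E$ and $U(\xi)\cap U(\xi')=\emptyset$. Applying \eqref{eq:disjoint} to the left and right cells separately,
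\begin{equation}\label{eq:D}
\Pr[\mathcal D]\ge e^{-4u^2/N}/16 .
\end{equation}

Split $\mathcal D$ into events $\mathcal D(F,C,F')$ according to three objects: the set $F$ of bridges used by $\xi$; the component $C$ of the leader's cell in the graph of bridges used by $\xi'$; and the set $F'$ of bridges used by $\xi'$ inside $C$. Fix a triple whose event has positive probability. Let $\mathcal B$ be the set of all $\omega''$ with the following property: under every wiring containing $F\cup F'$, the run uses exactly the bridges $F\cup F'$ and has exactly two leaders, one in $C$ and one outside.

On $\mathcal D(F,C,F')$ we have $F\subseteq\mu$ and $F'\subseteq\mu'$. Also, the hybrid $\omega^C$, which follows $\omega'$ on $C$ and $\omega$ elsewhere, lies in $\mathcal B$. This is the same induction as in (a): no message enters or leaves $C$ in either run, and a run depends on the wiring only through the bridges it uses.

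Write $p(F)=\Pr[F\subseteq\mu]$. If $F$ has $f_i$ bridges of index $i$, then $p(F)=\prod_i(N-f_i)!/N!$. As $F$ and $F'$ touch disjoint sets of cells, $p(F)p(F')\le p(F\cup F')$. Since $\mu$, $\mu'$ and $\omega^C$ are independent,
\[
\Pr[\mathcal D(F,C,F')]\le p(F)\,p(F')\Pr[\omega\in\mathcal B]\le p(F\cup F')\Pr[\omega\in\mathcal B].
\]

Each of $F$ and $F'$ is part of a sparse wiring and touches at most $2j\le N/50$ cells, and these two sets of cells are disjoint. So every set $S$ spans at most $d|S|/8$ bridges of $F\cup F'$. Also $|F\cup F'|\le N/100$. By Lemma~\ref{lem:wiring}, a uniform wiring containing $F\cup F'$ is expanding with probability at least $1/2$. Therefore
\[
\Pr[\mathcal D(F,C,F')]\le2\Pr[\,\omega\in\mathcal B,\ F\cup F'\subseteq\mu,\ \mu\text{ is expanding}\,].
\]
In the event on the right, $C$ is the component of one of the two leaders' cells in the graph of used bridges, and $C$ determines $F$ and $F'$. So each outcome is counted for at most two triples. Summing over the triples,
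\[
\Pr[\mathcal D]\le4\Pr[\mu\text{ is expanding and there are two leaders}]\le8\delta .
\]
With \eqref{eq:D} this gives $(2j+1)^2\ge(N/4)\ln(1/(128\delta))$. As $N$ is large and $\delta\le2^{-14}$, we obtain \eqref{eq:goal}. This proves Theorem~\ref{thm:lower}.\qed

\section{Conclusion}
We have found the message complexity of leader election as a function of the network size, the relaxation time and the error probability. The bounds match up to a constant factor for $t\le n^2/\log^{14}n$, and up to polylogarithmic factors beyond that. Three questions remain open here.
(1) What is the complexity when no bound on the relaxation time is known?
(2) What is the optimal bound in terms of the conductance alone?
(3) Can $O(\sqrt{n\log n})$ messages be achieved with high probability in $O(1)$ rounds in complete networks?

\begin{thebibliography}{99}
\bibitem{AGJL} N. Alon, A. Gr{\o}nlund, S. F. J{\o}rgensen, K. G. Larsen. Sublinear time shortest path in expander graphs. arXiv:2307.06113.
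\bibitem{Awerbuch} B. Awerbuch. Complexity of network synchronization. \emph{J. ACM} 32(4), 1985.
\bibitem{BOP} A. Ben-Hamou, R. I. Oliveira, Y. Peres. Estimating graph parameters with random walks. arXiv:1709.00869.
\bibitem{CPR} S. Chatterjee, G. Pandurangan, P. Robinson. The complexity of leader election: a chasm at diameter two. arXiv:1809.00273.
\bibitem{DMP} F. Dufoulon, F. Magniez, G. Pandurangan. Quantum communication advantage for leader election and agreement. PODC 2025. arXiv:2502.07416.
\bibitem{GRS} S. Gilbert, P. Robinson, S. Sourav. Leader election in well-connected graphs. PODC 2018. arXiv:1901.00342.
\bibitem{Hoeffding} W. Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58, 1963.
\bibitem{KM} D. R. Kowalski, M. A. Mosteiro. Time and communication complexity of leader election in anonymous networks. ICDCS 2021. arXiv:2101.04400.
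\bibitem{KPPRT} S. Kutten, G. Pandurangan, D. Peleg, P. Robinson, A. Trehan. Sublinear bounds for randomized leader election. \emph{Theoret. Comput. Sci.} 561, 2015. arXiv:1210.4822.
\bibitem{universal} S. Kutten, G. Pandurangan, D. Peleg, P. Robinson, A. Trehan. On the complexity of universal leader election. \emph{J. ACM} 62(1), 2015.
\bibitem{LP} D. A. Levin, Y. Peres. \emph{Markov Chains and Mixing Times}, second edition. AMS, 2017.
\bibitem{PSSS} Y. Peres, T. Sauerwald, P. Sousi, A. Stauffer. Intersection and mixing times for reversible chains. arXiv:1412.8458.
\bibitem{SBM} A. Sadhukhan, A. Bhattacharya, A. R. Molla. Toward optimality: a tighter analysis of message complexity for leader election in diameter-two networks. arXiv:2604.18029.
\bibitem{Tel} G. Tel. \emph{Introduction to Distributed Algorithms}, second edition. Cambridge University Press, 2000.
\end{thebibliography}

\end{document}
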